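\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\greg}{\mathfrak{g}_{\mathrm{reg}}}
\newcommand{\gsing}{\mathfrak{g}_{\mathrm{sing}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
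\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title{On the higher bifurcation diagrams of Mishchenko--Fomenko systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_a$ be the Mishchenko--Fomenko system of a complex semisimple Lie algebra $\g$ and a regular element $a\in\g$, and let $\Sigma_a^k$ be the image of the locus where $dF_a$ has corank at least $k$. We prove that $\Sigma_a^k$ has codimension $k$ if and only if $k\leq u-r$, where $u$ is the number of positive roots and $r$ is the semisimple rank of the centralizer of the semisimple part of $a$. Beyond this threshold we give a sharp lower bound in every type, and for $\sln_n$ we compute the codimension for all $k$ and all regular $a$. We also determine the codimension of $\Sigma_a^1$ for every $a\in\g$, regular or not. These results extend a theorem of Crooks and R\"oser, which concerns $k=1$ and regular $a$.
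\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}
\subsection{Context and main results}
The argument shift method \cite{MF} produces integrable systems from the invariant theory of a complex semisimple Lie algebra $\g\neq0$. Write $G$ for the adjoint group, $\ell$ for the rank, $u$ for the number of positive roots, and $\greg$ for the set of elements with $\ell$-dimensional centralizer. For $a\in\g$, the functions $x\mapsto f(x+\lambda a)$ with $f\in\C[\g]^G$ and $\lambda\in\C$ generate a Poisson-commutative algebra $\F_a$ of finite type. The target of the induced map
$$F_a:\g\longrightarrow\Spec(\F_a)$$
has dimension $\ell+u_a$, where $u_a:=\frac12\dim(Ga)$; see Section \ref{Sub:Bundle}. If $a$ is regular, then $u_a=u$, the target is an affine space, and $F_a$ is completely integrable.

The critical points of $F_a$ are stratified by corank, and this filters the critical values by the constructible sets
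$$\Sigma_a^k:=F_a\big(\{x\in\g:\rank(dF_a)_x\leq \ell+u_a-k\}\big).$$
Thus $\Sigma_a^1$ is the bifurcation diagram. Sard's theorem shows that $\Sigma_a^k$ has codimension at least $k$ in $\Spec(\F_a)$. For regular $a$ the rank never falls below $\ell$, so the relevant range is $0\leq k\leq u$.

The critical points were described by Bolsinov \cite{Bolsinov}, and their corank and non-degeneracy were studied in \cite{BO,BI}. Brailov \cite{Brailov} and Konyaev \cite{Konyaev} compare $\Sigma_a^1$ with the discriminant of a spectral curve. Izosimov \cite{Izosimov} relates the corank to the nodes of that curve when $a$ is a matrix with distinct eigenvalues. For arbitrary regular shifts, the closest earlier result is the following theorem of Crooks and R\"oser \cite{CR2}, which refines their work \cite{CR1}.

\begin{thm*}
If $a\in\greg$, then $\Sigma_a^1$ has codimension one or two, and it has codimension one if $a$ is not nilpotent. For nilpotent $a$, the codimension is two in $\sln_2$ and one in $\sln_3$.
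\end{thm*}

This treats only the first term of the filtration. Our main result decides, for every $k$ and every regular $a$, whether Sard's bound is attained. It shows that the behaviour of $\sln_2$ is the smallest instance of a threshold that is present for every non-semisimple regular shift.

\begin{thm}\label{Thm:Main}
Let $a\in\greg$ have semisimple part $s$, set $r:=\rank[\g_s,\g_s]$, and let $0\leq k\leq u$.
\begin{itemize}
\item[(i)] If $k\leq u-r$, then $\codim\Sigma_a^k=k$.
\item[(ii)] If $k>u-r$, then $\codim\Sigma_a^k\geq 2k-(u-r)>k$. The codimension equals $2k-(u-r)$ whenever $u-k$ is the rank of an ideal of $[\g_s,\g_s]$, and in particular for $k=u$.
\end{itemize}
\end{thm}

For a regular nilpotent element of $E_8$, for example, $\Sigma_a^k$ has codimension $k$ precisely when $k\leq112$. If $a$ is semisimple, then $r=0$ and the theorem can be read off from the known non-degenerate equilibria in $\g_a$ \cite{BO,BI}. The new case is $r>0$, where we replace these equilibria by lines built from Kostant's cyclic elements.

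One might expect equality to hold throughout (ii). This is false, as the complete answer in type $A$ shows. Let $a$ be a regular $n\times n$ matrix with Jordan blocks of sizes $m_1,\ldots,m_p$. Call a tuple of non-negative integers $(d_1,\ldots,d_p;q)$ \textit{admissible} if, with $I:=\{i:d_i>0\}$ and $d:=\sum_id_i$, one has
$$d_i\leq m_i\ \text{ and }\ d_i\equiv m_i\ (\mathrm{mod}\ 2)\quad\text{for all }i\in I,\qquad d-|I|\leq q\leq\binom d2.$$
Its \textit{cost} and \textit{value} are
$$q+\frac12\sum_{i\in I}(m_i-d_i)\qquad\text{and}\qquad d+q+\#\{i:d_i<m_i\},$$
respectively. Let $\Phi_a(j)$ be the largest value of an admissible tuple of cost at most $j$.

\begin{thm}\label{Thm:A}
If $a\in\sln_n$ is regular and $0\leq j\leq u$, then $\dim\Sigma_a^{u-j}=\Phi_a(j)-1$. In particular, if $a$ is regular nilpotent and $1\leq m\leq\ell$, then
$$\dim\Sigma_a^{u-\ell+m}=\max\{0,\,2n-4m-1\}.$$
\end{thm}

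In type $A$, the sufficient condition for equality in Theorem \ref{Thm:Main}(ii) is also necessary; see Section \ref{Sub:Reformulation}. In the other types we do not determine the exact codimension for those $k$ with $u-r<k<u$ that fail this condition. There are fewer than $\ell$ such values of $k$.

Our last result removes the regularity hypothesis from the theorem of Crooks and R\"oser.

\begin{thm}\label{Thm:Singular}
Let $a\in\g$ be arbitrary. Then $\Sigma_a^1$ has codimension one in $\Spec(\F_a)$, unless $\g\cong\sln_2^{\oplus\ell}$ and $a$ is regular nilpotent. In that case the codimension is two.
\end{thm}

Section \ref{Sec:Ingredients} expresses the rank of $dF_a$ through a vector bundle on $\PP^1$, and gives a criterion for Sard's bound to be attained. The three theorems are then proved in Sections \ref{Sec:Main}, \ref{Sec:A}, and \ref{Sec:Singular}, in that order.

\section{Some ingredients}\label{Sec:Ingredients}

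\subsection{Lie-theoretic conventions}
We use the Killing form $\langle\cdot,\cdot\rangle$ to form gradients and orthogonal complements. The rank of $dF_a$ at $x$ is the dimension of $(\nabla\F_a)_x:=\{\nabla f_x:f\in\F_a\}$. For a submanifold $Z\subseteq\g$ through $x$, we therefore have
\begin{equation}\label{Eq:Rank}
\rank d(F_a\vert_Z)_x=\dim(\nabla\F_a)_x-\dim\big((\nabla\F_a)_x\cap(T_xZ)^\perp\big).
\end{equation}
The point $F_a(x)$ may be identified with the polynomial curve $\lambda\mapsto\chi(x+\lambda a)$, where $\chi$ is the adjoint quotient map.

Fix a Cartan subalgebra $\h$, and an $\sln_2$-triple $\{e_\alpha,h_\alpha,e_{-\alpha}\}$ for each positive root $\alpha$. Each $y\in\g$ defines a skew form $\omega_y(v,w):=\langle y,[v,w]\rangle$ with kernel $\g_y$. We need the following known facts.
\begin{itemize}
\item[(F1)] If $y$ is regular, then the gradients at $y$ of the invariant polynomials span $\g_y$ \cite[Theorem 9]{Kostant63}.
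\item[(F2)] The variety $\gsing:=\g\setminus\greg$ has pure codimension three. The conjugates of the points of $\h$ lying on exactly one root hyperplane form a smooth, dense, open subset $D\subseteq\gsing$. For $y\in D$, one has $\s_y:=[\g_y,\g_y]\cong\sln_2$ and $T_yD=\s_y^\perp$. See \cite[Section 2.3]{CR2}.
\item[(F3)] For each $a\in\g$, there is a dense open subset $\Omega_a\subseteq\g_a^*$ such that $\omega_x\vert_{\g_a}$ has rank $\dim\g_a-\ell$ whenever $\langle x,\cdot\rangle\vert_{\g_a}\in\Omega_a$. This is Elashvili's conjecture, established in \cite{Yakimova,deGraaf,CM}.
\end{itemize}
For regular $a$, (F3) holds trivially with $\Omega_a=\g_a^*$. Only Theorem \ref{Thm:Singular} uses its full strength.

\subsection{The centralizer bundle}\label{Sub:Bundle}
Fix $a\in\g$. For $x\in\g$, consider the polynomial
$$P_x(\lambda):=(\omega_{x+\lambda a})^{\wedge u}\in\Lambda^{2u}\g^*.$$
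It vanishes at $\lambda$ exactly when $x+\lambda a$ is singular. Since $\omega_a$ has rank $2u_a$, its degree is at most $u_a$. The coefficient of $\lambda^{u_a}$ is a non-zero multiple of $\omega_a^{\wedge u_a}\wedge\omega_x^{\wedge(u-u_a)}$, and $2(u-u_a)=\dim\g_a-\ell$. Hence
\begin{equation}\label{Eq:Degree}
\deg P_x=u_a\quad\text{whenever}\quad\langle x,\cdot\rangle\vert_{\g_a}\in\Omega_a.
\end{equation}
In particular, $\deg P_x=u$ for all $x$ if $a$ is regular.

Suppose that $P_x\neq0$, and let $\CC_x$ be the kernel of
$$\mathrm{ad}_{x+\lambda a}:\g\otimes\OO_{\PP^1}\longrightarrow\g\otimes\OO_{\PP^1}(1).$$
This is a subbundle of rank $\ell$. Its fibre at $\lambda$ is $\g_{x+\lambda a}$ if $x+\lambda a$ is regular, and its fibre at $\infty$ is $\g_a$ if $a$ is regular. Set
$$j(x):=-\deg\CC_x.$$
The next lemma restates known consequences of the Jordan--Kronecker normal form; compare \cite{BO,BZ} and \cite[Section 1]{PY}.

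\begin{lem}\label{Lem:Bundle}
If $P_x\neq0$, then the following statements hold.
\begin{itemize}
\item[(i)] The space $(\nabla\F_a)_x$ contains every fibre of $\CC_x$ and is spanned by any infinite set of fibres. Its dimension is $\ell+j(x)$.
\item[(ii)] The number of common zeros of the components of $P_x$ in $\C$, counted with multiplicity, is $\deg P_x-j(x)$.
\item[(iii)] One has $\dim(\g_x\cap\g_a)=\ell-j(x)+h^1(\CC_x)$.
\end{itemize}
\end{lem}

\begin{proof}
The space $(\nabla\F_a)_x$ is spanned by the coefficients of the polynomials $\lambda\mapsto\nabla f_{x+\lambda a}$ with $f\in\C[\g]^G$. It is therefore spanned by their values on any infinite set. Fact (F1) and continuity now give the first sentence of (i).

It follows that the annihilator of $(\nabla\F_a)_x$ is the kernel of $\g^*\to H^0(\CC_x^*)$. The bundle $\mathcal Q:=(\g\otimes\OO)/\CC_x$ is a subsheaf of $\g\otimes\OO(1)$, so it is a sum of line bundles of degree at most one. Hence $H^1(\mathcal Q^*)=0$, and $\g^*\to H^0(\CC_x^*)$ is surjective. As $\CC_x^*$ is globally generated, $h^0(\CC_x^*)=\ell+j(x)$. This proves (i).

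The polynomial $P_x$ is a section of the line subbundle $(\Lambda^{2u}\mathcal Q^*)(u)\subseteq\Lambda^{2u}\g^*\otimes\OO(u)$, which has degree $u-j(x)$. It vanishes to order $u-\deg P_x$ at $\infty$, giving (ii). Part (iii) is the Riemann--Roch theorem, since $H^0(\CC_x)=\g_x\cap\g_a$.
\end{proof}

For general $x$, the polynomial $P_x$ has degree $u_a$ by \eqref{Eq:Degree} and has no zeros by (F2). This recovers the known formula $\dim\Spec(\F_a)=\ell+u_a$.

\subsection{Nodal points}
Call $\lambda\in\C$ a \textit{node} of $x$ if $y:=x+\lambda a$ lies in $D$ and the orthogonal projection of $a$ onto $\s_y$ is not nilpotent. Call $x$ \textit{$k$-nodal} if $\deg P_x=u_a$, there are exactly $k$ values of $\lambda$ with $x+\lambda a\in\gsing$, and all of them are nodes. For regular $a$, these are non-degenerate singular points of the kind studied in \cite{BI}. We give a direct argument that applies to every $a$.

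\begin{prop}\label{Prop:Nodal}
If $x$ is $k$-nodal, then $j(x)=u_a-k$. Moreover, for each $0\leq k'\leq k$ there is a connected complex submanifold $Z\subseteq\g$, consisting of $k'$-nodal points, such that $F_a\vert_Z$ has constant rank $\ell+u_a-k'$. In particular, $\codim\Sigma_a^{k'}=k'$.
\end{prop}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_k$ be the nodes, and put $y_i:=x+\lambda_ia$ and $L_i:=\s_{y_i}\cap a^\perp$. The projection of $a$ onto $\s_{y_i}\cong\sln_2$ is non-zero and semisimple, and $L_i$ is the sum of its two root spaces. Hence $\omega_a$ is non-degenerate on $L_i$. The form $\omega_{y_i}$ has rank $2u-2$ and its kernel contains $L_i$, so
$$P_x'(\lambda_i)=u\,\omega_{y_i}^{\wedge(u-1)}\wedge\omega_a\neq0.$$
Lemma \ref{Lem:Bundle}(ii) now gives $j(x)=u_a-k$.

Since $a\notin\s_{y_i}^\perp=T_{y_i}D$, the map $(y,\lambda)\mapsto y-\lambda a$ embeds a small neighbourhood of $(y_i,\lambda_i)$ in $D\times\C$ into $\g$. Its image is a submanifold $Z_i$ through $x$ with $(T_xZ_i)^\perp=L_i$. If $v\in\g_{x+\lambda a}$ and $w\in\g_{x+\mu a}$, then
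$$(\lambda-\mu)\,\omega_a(v,w)=\omega_{x+\lambda a}(v,w)-\omega_{x+\mu a}(v,w)=0.$$
Together with Lemma \ref{Lem:Bundle}(i), this shows that the spaces $(\nabla\F_a)_x,L_1,\ldots,L_k$ are mutually $\omega_a$-orthogonal. As $\omega_a$ is non-degenerate on each $L_i$, their sum is direct. It follows that the $Z_i$ meet transversally at $x$. By \eqref{Eq:Rank}, the restriction of $F_a$ to $Z_1\cap\cdots\cap Z_k$ has rank $\ell+u_a-k$ at $x$.

For $x'$ near $x$, the polynomial $P_{x'}$ still has degree $u_a$, so all of its zeros are near the $\lambda_i$. Being a node is an open condition on $y\in D$. Thus $x'$ is nodal, with one node for each $i$ such that $x'\in Z_i$. By transversality, $Z_1\cap\cdots\cap Z_{k'}$ has a small connected open subset $Z$ near $x$ that avoids the other $Z_i$. Its points are $k'$-nodal, and the preceding computation applies at each of them. Therefore $\dim\Sigma_a^{k'}\geq\ell+u_a-k'$, and Sard's theorem gives equality.
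\end{proof}

\section{The proof of Theorem \ref{Thm:Main}}\label{Sec:Main}

Let $a\in\greg$, and write $\lf:=\g_s=\z\oplus\lf'$, where $\z$ is the centre and $\lf':=[\lf,\lf]$. Then $s\in\z$ and $\dim\z=\ell-r$, while $a-s$ is a regular nilpotent element of $\lf'$.

\subsection{Cyclic elements}
The following lemma comes from Kostant's work on cyclic elements \cite[Section 6]{Kostant59}. It also underlies the principal Heisenberg subalgebra of an affine Lie algebra \cite[Chapter 14]{Kac}.

\begin{lem}\label{Lem:Cyclic}
Let $\kk$ be semisimple, and let $\uu^\pm$ be the nilradicals of two opposite Borel subalgebras. There is a Cartan subalgebra $\cc\subseteq\uu^-\oplus\uu^+$ with the following properties, where $c^\pm\in\uu^\pm$ denote the components of $c\in\cc$.
\begin{itemize}
\item[(i)] The maps $c\mapsto c^\pm$ are injective, and both $c^+$ and $c^-$ are regular for general $c$.
\item[(ii)] There are an integer $H\geq1$, a one-parameter subgroup $\gamma$ of the simply connected group of $\kk$, and a one-parameter subgroup $\sigma$ of $\mathrm{GL}(\cc)$, such that
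$$c^-+t^Hc^+=\Ad_{\gamma(t)}\big(\sigma(t)c\big)\quad\text{for all }c\in\cc,\ t\in\C^\times.$$
\end{itemize}
\end{lem}

\begin{proof}
Replacing $t$ by a suitable power in each simple ideal, we may assume that $\kk$ is simple. Let $\kk=\bigoplus_m\kk_m$ be the grading by height, $h$ the Coxeter number, $\theta$ the highest root, and $\xi$ the sum of the simple root vectors. Kostant proved that $\xi+e_{-\theta}$ is regular semisimple. Let $\cc$ be its centralizer.

This element is homogeneous modulo $h$, so $\cc$ is graded by $\mathbb Z/h$. The degree-zero part of $\cc$ lies in $\kk_0$ and is killed by all simple roots, so it vanishes. Hence $\cc=\bigoplus_{m=1}^{h-1}\cc_m$ with $\cc_m\subseteq\kk_{m-h}\oplus\kk_m$. For (ii), take $H=2h$, let $\gamma(t)$ act on $\kk_m$ by $t^{2m}$, and let $\sigma(t)$ act on $\cc_m$ by $t^{2(h-m)}$.

The maps $c\mapsto c^\pm$ are injective because $\cc$ has no non-zero nilpotent elements. Regularity is an open condition, and $c^+=\xi$ is regular for $c=\xi+e_{-\theta}$. It remains to find one $c$ with $c^-$ regular.

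For $c\in\cc_m$, the degree $m+1$ part of $[\xi+e_{-\theta},c]=0$ reads $[\xi,c^+]=0$. Counting dimensions, $c\mapsto c^+$ is a graded isomorphism onto the centralizer of $\xi$. Hence some $c\in\cc_{h-1}$ has $c^+=e_\theta$ and $c^-\in\kk_{-1}$. Suppose that the coefficient of $e_{-\alpha}$ in $c^-$ vanishes for a simple root $\alpha$. Then $c$ lies in the maximal parabolic subalgebra attached to $\alpha$ and has nilpotent Levi component. This makes $c$ nilpotent, which is impossible. All these coefficients are therefore non-zero, and $c^-$ is regular.
\end{proof}

\subsection{The proof of Theorem \ref{Thm:Main}(i)}
By Proposition \ref{Prop:Nodal}, it suffices to prove the following.

\begin{prop}\label{Prop:Existence}
There exists a $(u-r)$-nodal point of $\g$.
\end{prop}

\begin{proof}
Apply Lemma \ref{Lem:Cyclic} to $\lf'$, and note that $\mathfrak a:=\z\oplus\cc$ is a Cartan subalgebra of $\g$. Given $(z,c)\in\z\times\cc$, set $x:=z+c^-$ and $a':=s+c^+$. Then
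\begin{equation}\label{Eq:Eta}
x+t^Ha'=\Ad_{\gamma(t)}\eta(t),\qquad\text{where}\quad\eta(t):=z+t^Hs+\sigma(t)c\in\mathfrak a.
\end{equation}
For general $(z,c)$, the element $x$ is regular and $a'$ is conjugate to $a$. For each fixed $t\in\C^\times$, the map $(z,c)\mapsto\eta(t)$ is an affine isomorphism onto $\mathfrak a$. By Sard's theorem, we may therefore also arrange that the curve $\eta:\C^\times\to\mathfrak a$ is transverse to every root hyperplane and avoids their pairwise intersections. Fix such a pair $(z,c)$. After conjugating, it is enough to show that $x$ is $(u-r)$-nodal for the shift $a'$.

A singular point of the line $x+\C a'$ has the form $y=x+t^Ha'$ with $t\neq0$, where $\eta(t)$ lies on exactly one root hyperplane $\ker(\alpha)$ of $\mathfrak a$. Thus $y\in D$. Differentiating \eqref{Eq:Eta} gives
$$Ht^{H-1}a'\equiv\Ad_{\gamma(t)}\eta'(t)\pmod{[\g,y]}.$$
We have $[\g,y]=\g_y^\perp$ and $\alpha(\eta'(t))\neq0$. The projection of $a'$ onto $\s_y$ is therefore a non-zero multiple of a conjugate of the coroot of $\alpha$. Hence $t^H$ is a node, and $x$ is nodal.

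For all but finitely many $\lambda=t^H$, the centralizer of $x+\lambda a'$ is
$$\Ad_{\gamma(t)}\mathfrak a=\z\oplus\{v^-+\lambda v^+:v\in\cc\}.$$
These spaces span $\z\oplus\cc^-\oplus\cc^+$, which has dimension $\ell+r$. Lemma \ref{Lem:Bundle}(i) gives $j(x)=r$, so $x$ has $u-r$ nodes by Proposition \ref{Prop:Nodal}.
\end{proof}

\subsection{The proof of Theorem \ref{Thm:Main}(ii)}
Put $j:=u-k<r$. We must show that $\dim\Sigma_a^k\leq\ell-r+2j$. One has $\g_a=\z\oplus\mathfrak n$, where $\mathfrak n$ is the centralizer of $a-s$ in $\lf'$. This space has dimension $r$ and consists of nilpotent elements. Set $V_x:=\g_x\cap\mathfrak n$.

\begin{lem}\label{Lem:Conormal}
Let $Z\subseteq\g$ be a smooth, irreducible, locally closed subvariety on which $\dim V_x$ is constant. Then $V_x\subseteq(T_xZ)^\perp$ for all $x\in Z$.
\end{lem}

\begin{proof}
The pairs $(x,v)$ with $x\in Z$ and $v\in V_x$ form a vector bundle over $Z$. On it we have $x\in\g_v$, while $v\in[\g,v]=\g_v^\perp$ by the Jacobson--Morozov theorem. Hence $\langle x,v\rangle=0$ identically.

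There are only finitely many nilpotent orbits, so $v$ stays in a single orbit on a dense open subset of the bundle. A tangent vector $(\dot x,\dot v)$ at a point of this subset satisfies $\dot v\in[\g,v]$, and so $\langle x,\dot v\rangle=0$. Differentiating $\langle x,v\rangle=0$ now gives $\langle\dot x,v\rangle=0$ for every $\dot x\in T_xZ$. The lemma follows by continuity.
\end{proof}

Let $Z$ be a dense open subset of an irreducible component of $\{x:j(x)\leq j\}$, chosen so that Lemma \ref{Lem:Conormal} applies. For $x\in Z$, Lemma \ref{Lem:Bundle} shows that $V_x\subseteq(\nabla\F_a)_x$ and $\dim(\g_x\cap\g_a)\geq\ell-j$. The latter implies $\dim V_x\geq r-j$. By \eqref{Eq:Rank}, the rank of $F_a\vert_Z$ is at most $(\ell+j)-(r-j)$. This proves the inequality.

Now suppose that $j$ is the rank of an ideal $\kk\subseteq\lf'$. The component of $a$ in $\kk$ is regular nilpotent. Let $Y\subseteq\kk$ be the locus where the associated centralizer bundle in $\kk$ has degree at least $-j$. By part (i), the image of $Y$ under the Mishchenko--Fomenko system of $\kk$ has dimension $2j$.

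Take $x\in\z+Y$. A regular element $x+\lambda a\in\lf$ has its centralizer in $\lf$, so $\CC_x$ is the sum of the centralizer bundle in $\kk$ and a constant bundle. Hence $j(x)\leq j$. The images of these lines in the adjoint quotient of $\lf$ form a family of polynomial curves of dimension $(\ell-r)+2j$. That quotient is finite over the adjoint quotient of $\g$, so a polynomial curve in the latter has only finitely many lifts. Thus $\dim F_a(\z+Y)=\ell-r+2j$, which completes the proof of Theorem \ref{Thm:Main}.

\section{The proof of Theorem \ref{Thm:A}}\label{Sec:A}

\subsection{A reformulation}\label{Sub:Reformulation}
We work in $\gl_n$ with the trace form, and identify $F_a(x)$ with the polynomial $\det(\mu-x-\lambda a)$. Adding scalars to $x$ or $a$ does not change $j(x)$, and Lemma \ref{Lem:Bundle} holds with $n$ in place of $\ell$. The extra scalar parameter in $x$ raises the dimension of each image by one. We must therefore prove that
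\begin{equation}\label{Eq:Goal}
\dim F_a\big(\{x\in\gl_n:j(x)\leq j\}\big)=\Phi_a(j)
\end{equation}
for regular $a\in\gl_n$. Let $s_i$ be the eigenvalue of the $i$th Jordan block; these are distinct. If $x$ and $a$ are simultaneously block diagonal, then $\CC_x$ splits accordingly, so $j(x)$ is additive over the blocks.

We first record two consequences of \eqref{Eq:Goal}. If $p=1$ and $j=n-1-m$ with $m\geq1$, then a tuple with $d=n-2e>0$ and cost at most $j$ has $d-1\leq q\leq j-e$. This forces $e\geq m$, and its value is at most $2n-m-3e\leq2n-4m$. Equality holds for $e=m$ and $q=d-1$, provided that $n>2m$. The zero tuple has value $1$, and the formula for nilpotent $a$ follows.

For general $p$, the value minus twice the cost is at most $p$. Equality holds exactly when $q=d-|I|$ and $d_i=m_i$ for all $i\in I$. Since $\ell-r=p-1$, the bound in Theorem \ref{Thm:Main}(ii) is attained only if $u-k=\sum_{i\in I}(m_i-1)$ for some $I$.

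\subsection{The lower bound}
The key step lengthens a Jordan block of the shift by $2e$ while raising $j$ by at most $e$.

\begin{lem}\label{Lem:Tails}
Let $\bar x,\bar a\in\gl_d$ with $\bar a$ regular, let $s_0,c\in\C$, and let $e\geq1$. Suppose that $\det(\bar a-s_0+\tau(\bar x-c))$ has a simple zero at $\tau=0$. Then there exist $x,a\in\gl_{d+2e}$, with $a$ regular, such that $j(x)\leq j(\bar x)+e$ and
$$\det(\mu-x-\lambda a)=(\mu-c-\lambda s_0)^{2e}\det(\mu-\bar x-\lambda\bar a).$$
\end{lem}

\begin{proof}
We may assume that $s_0=c=0$. Put $\K:=\C(\lambda)$ and $\tau:=\lambda^{-1}$, and let $R$ be the local ring of $\PP^1$ at $\infty$. Set $\bar\psi:=\bar a+\tau\bar x$ and $Q(\nu):=\det(\nu-\bar\psi)$. By hypothesis, $Q(0)$ is a uniformizer of $R$. Since $\bar a$ is regular, Nakayama's lemma gives $R^d=R[\bar\psi]v$ for some $v$.

Consider $V:=\K^d\oplus\K[\nu]/(\nu^{2e})$ with the operator $\psi:=\bar\psi\oplus\nu$. Let $A\subseteq\K[\nu]/(\nu^{2e})$ be the $\C[\lambda]$-subalgebra with basis
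$$1,\ \nu,\ \ldots,\ \nu^{e-1},\ \tau\nu^e,\ \ldots,\ \tau\nu^{2e-1}.$$
The two lattices
$$\C[\lambda]^d\oplus A\qquad\text{and}\qquad R[\psi]\cdot(\bar\psi^{-e}v,1)\cong R[\nu]/(\nu^{2e}Q)$$
in $V$ define a vector bundle $\mathcal E$ on $\PP^1$. They are preserved by $\lambda\psi$ and $\psi$, respectively, so $\lambda\psi$ is a map $\mathcal E\to\mathcal E(1)$.

We claim that $\mathcal E$ is trivial. Filter $V$ by the subspaces $0\oplus(\nu^i)$ for $e\leq i\leq2e$, followed by $\K^d\oplus(\nu^e)$. These meet the stalk at $\infty$ in the ideals generated by $\nu^iQ$ and by $\nu^e$, respectively. The successive quotients of $\mathcal E$ are therefore as follows:
\begin{itemize}
\item for $e\leq i<2e$, the line bundle generated by $\tau\nu^i$ over $\C[\lambda]$ and by $Q(0)\nu^i$ over $R$;
\item the bundle given by the lattices $\C[\lambda]^d$ and $R^d$;
\item the bundle given by the lattices $\C[\lambda][\nu]/(\nu^e)$ and $R[\nu]/(\nu^e)$.
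\end{itemize}
All of them are trivial, and $H^1(\PP^1,\OO)=0$. This proves the claim.

In a trivialization of $\mathcal E$ we have $\lambda\psi=x+\lambda a$, with the required characteristic polynomial. The matrix $a$ is regular because the stalk at $\infty$ is a cyclic $R[\psi]$-module.

Extend $A$ across $\infty$ by the lattice $R[\nu]/(\nu^{2e})$. This gives a bundle $\mathcal A\cong\OO^{\oplus e}\oplus\OO(1)^{\oplus e}$. Over the affine line, $\CC_x$ contains $\CC_{\bar x}\oplus\mathcal A$. At $\infty$, its stalk $R[\nu]/(\nu^{2e}Q)$ lies in the stalk $R[\nu]/(Q)\oplus R[\nu]/(\nu^{2e})$ of $\CC_{\bar x}\oplus\mathcal A$. The quotient is $R[\nu]/(Q,\nu^{2e})$, which has length $2e$. Hence $\deg\CC_x\geq\deg\CC_{\bar x}+e-2e$.
\end{proof}

Now fix an admissible tuple. Let $\bar a\in\gl_d$ have Jordan blocks of size $d_i$ and eigenvalue $s_i$ for $i\in I$. Since $d-|I|\leq q\leq\binom d2$, Propositions \ref{Prop:Nodal} and \ref{Prop:Existence} provide a connected manifold $Z\subseteq\gl_d$ on which $j(\bar x)=q$ and $F_{\bar a}\vert_Z$ has rank $d+q$. For $d\leq1$, take $Z=\gl_d$.

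Choose a scalar $c_i$ for each $i$ with $d_i<m_i$. For such an $i\in I$, the hypothesis of Lemma \ref{Lem:Tails} at $(s_i,c_i)$ reads $\tr(B_i(\bar x-c_i))\neq0$, where $B_i$ is the adjugate of $\bar a-s_i$. The matrix $B_i$ is non-zero and commutes with $\bar a$, so it lies in $(\nabla\F_{\bar a})_{\bar x}$. By \eqref{Eq:Rank}, it is not orthogonal to $T_{\bar x}Z$. All these hypotheses therefore hold for general $\bar x\in Z$.

Apply the lemma successively to the indices $i\in I$ with $d_i<m_i$, taking $e=\frac12(m_i-d_i)$. Each application multiplies the determinants for the other eigenvalues by a factor that is non-zero at $\tau=0$, so their hypotheses persist. For each $i\notin I$, add the $i$th Jordan block to the shift and the scalar block $c_i$ to $x$.

The resulting shift is conjugate to $a$. We obtain $x\in\gl_n$ such that $j(x)$ is at most the cost of the tuple and
$$F_a(x)=\det(\mu-\bar x-\lambda\bar a)\prod_{d_i<m_i}(\mu-c_i-\lambda s_i)^{m_i-d_i}.$$
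By unique factorization, this polynomial determines $F_{\bar a}(\bar x)$ and the $c_i$ up to finitely many choices. These polynomials thus form a family whose dimension is the value of the tuple. This proves the inequality $\geq$ in \eqref{Eq:Goal}.

\subsection{The upper bound}
We begin with a form of the classical dimension estimate for Severi varieties; compare \cite[Section 2]{CH}.

\begin{lem}\label{Lem:Severi}
Consider the irreducible polynomials $Q(\lambda,\mu)$ of total degree $n'$ that contain the monomial $\mu^{n'}$, have a prescribed top-degree part, and define a curve of geometric genus $g$. They form a set of dimension at most $2n'-1+g$.
\end{lem}

\begin{proof}
Take an irreducible family of such polynomials. After shrinking it, we may assume that its base is smooth and that the projective curves admit a simultaneous normalization. Let $v$ be a tangent vector at a general member, whose normalization is $\widetilde C$. Contract $d\lambda\wedge d\mu$ with local lifts of $v$ to the total space, and restrict the result to $\widetilde C$. This gives a well-defined meromorphic $1$-form $\omega_v$, holomorphic where $\lambda$ is finite.

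Differentiating at constant $\lambda$, we find that $\omega_v=-(\partial_v\mu)\,d\lambda=(\partial_vQ/\partial_\mu Q)\,d\lambda$. Since $\partial_vQ$ has degree less than $n'$, the linear map $v\mapsto\omega_v$ is injective. Near a pole of $\lambda$, choose a coordinate with $\lambda=z^{-e}$. The function $\mu/\lambda$ is holomorphic, and its value at $z=0$ is constant in the family. Hence $\partial_v\mu=O(z^{1-e})$, and $\omega_v$ has a pole of order at most $2e$. The numbers $e$ sum to $n'$, so by Riemann--Roch such forms span a space of dimension at most $2n'-1+g$.
\end{proof}

The next lemma reduces to a count of periods in a word, in the spirit of \cite{GO}.

\begin{lem}\label{Lem:Periods}
Let $U$ be a unital subalgebra of $W:=\C[t]/(t^m)$ with $\dim U\geq e+1\geq2$. Suppose that $W$ is a direct sum of $N\geq2$ indecomposable $U$-modules. Then $N\leq m-2e+1$. If the summands are all isomorphic, then $N\leq m-2e$.
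\end{lem}

\begin{proof}
Choose a Borel subgroup of $\mathrm{Aut}_U(W)$ whose Lie algebra contains multiplication by $t$, and choose a maximal torus in it. The weight spaces of this torus are the summands of a decomposition of $W$ into indecomposables, so there are $N$ distinct weights. The Borel subgroup preserves a complete flag, and the only $t$-stable complete flag is $(t^iW)_i$. Let $w_i$ be the weight on $t^iW/t^{i+1}W$ for $0\leq i<m$.

The orders of vanishing of the non-zero non-units of $U$ form a set $\Gamma\subseteq\{1,\ldots,m-1\}$ with $|\Gamma|\geq e$. As $U$ commutes with the torus, $w_{i+\gamma}=w_i$ whenever $\gamma\in\Gamma$ and $i+\gamma<m$. Let $i_0$ be the least index with $w_{i_0}\neq w_0$. Every $\gamma\in\Gamma$ then exceeds $i_0$.

The indices $1,\ldots,i_0-1$ and the indices $\gamma\in\Gamma$ repeat the weight $w_0$. The indices $i_0+\gamma<m$ repeat the weight $w_{i_0}$, and there are at least $e-i_0$ of them. Counting repetitions gives
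$$m-N\geq(i_0-1)+e+(e-i_0)=2e-1.$$
Finally, some summand contains a unit of $W$ and so has dimension at least $e+1$. If all summands are isomorphic, then $m\geq N(e+1)\geq N+2e$.
\end{proof}

For $x\in\gl_n$, let the distinct irreducible components of the curve $\det(\mu-x-\lambda a)=0$ have degrees $n_\kappa$ and geometric genera $g_\kappa$. Set
$$w(x):=\sum_\kappa(2n_\kappa-1+g_\kappa).$$
There are finitely many possibilities for the degrees, multiplicities, genera, and top-degree parts of the components. By Lemma \ref{Lem:Severi}, the values $F_a(x)$ with $w(x)\leq w$ therefore lie in a set of dimension at most $w$. The following proposition thus completes the proof of \eqref{Eq:Goal}.

\begin{prop}
For all $x\in\gl_n$, one has $w(x)\leq\Phi_a(j(x))$.
\end{prop}

\begin{proof}
Let $U:=H^0(\CC_x)$ be the algebra of polynomials in $a$ that commute with $x$. If $U$ has a non-trivial idempotent, then $x$ and $a$ split into two blocks, over which $j$ and $w$ are additive. Concatenating two admissible tuples and adding their last entries gives an admissible tuple, whose cost and value are the respective sums. By induction on $p$, we may therefore assume that $U$ is local. Let $\mathfrak m$ be its maximal ideal.

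The generic fibre of $\CC_x$ is $\K[\mu]/(\det(\mu-x-\lambda a))$, which surjects onto the product of the function fields of the components. Local sections of $\CC_x$ are integral over $\OO_{\PP^1}$. Hence $\CC_x$ maps to the direct image of the structure sheaf of the normalized curve, with torsion cokernel. This map is surjective on $H^1$, so $g:=\sum_\kappa g_\kappa$ is at most $h^1(\CC_x)$. Lemma \ref{Lem:Bundle}(iii) gives
\begin{equation}\label{Eq:Cost}
n-\dim U+g\leq j(x).
\end{equation}

Decompose $\C^n$ into $N$ indecomposable $U$-modules, falling into $T$ isomorphism classes. The algebra $\End_U(\C^n)$ contains $x$ and $a$. Its semisimple quotient is a product of $T$ matrix algebras whose sizes sum to $N$. Passing to a composition series of $\C^n$, we see that $\det(\mu-x-\lambda a)$ is a product of powers of $T$ polynomials of positive degrees summing to $N$. Consequently,
\begin{equation}\label{Eq:Components}
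\sum_\kappa n_\kappa\leq N\qquad\text{and}\qquad\sum_\kappa(n_\kappa-1)\leq N-T.
\end{equation}

Let $W_1,\ldots,W_p$ be the generalized eigenspaces of $a$, viewed as $U$-modules. If one of them is decomposable or one-dimensional, number it first. We attach three integers to $W_i$:
\begin{itemize}
\item $N_i$ is the number of indecomposable summands of $W_i$;
\item $T_i$ is the number of isomorphism classes that occur in $W_i$ but in no earlier $W_{i'}$;
\item $e_i$ is the dimension of the image in $\End(W_i)$ of the annihilator in $\mathfrak m$ of $W_1\oplus\cdots\oplus W_{i-1}$.
\end{itemize}
Then $N=\sum_iN_i$, $T=\sum_iT_i$, and $\dim U=1+\sum_ie_i$. Moreover, $e_i>0$ implies $T_i\geq1$.

Put $d_i:=0$ if $W_i$ is indecomposable and $e_i>0$, and put $d_i:=m_i-2e_i$ otherwise. By Lemma \ref{Lem:Periods}, $d_i\geq1$ in the second case. Note that $d_i<m_i$ exactly when $e_i>0$. We have $N_i\leq d_i$ if $e_i=0$, and the same lemma gives $N_i\leq d_i+1$ if $e_i>0$. Therefore
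\begin{equation}\label{Eq:Count}
N\leq d+\#\{i:d_i<m_i\}\qquad\text{and}\qquad N_i-T_i\leq d_i\ \text{ for all }i.
\end{equation}
If $d=0$, then $N=T\leq p$ and every component is a line. In this case $w(x)\leq p$, which is the value of the zero tuple.

Assume that $d>0$. We claim that $N_i-T_i\leq d_i-1$ for some $i$. If $W_1$ is decomposable or one-dimensional, take $i=1$. Here $T_1\geq1$, and Lemma \ref{Lem:Periods} shows that $N_1=d_1+1$ forces $T_1\geq2$. Otherwise every $W_i$ is indecomposable of dimension at least two, and any $i$ with $d_i>0$ satisfies $N_i=1<m_i=d_i$. This proves the claim, and so $N-T\leq d-1$.

It now follows from \eqref{Eq:Components} that
$$g\leq\sum_\kappa\binom{n_\kappa-1}{2}\leq\binom{d-1}{2}.$$
The tuple $(d_1,\ldots,d_p;q)$ with $q:=d-1+g$ is therefore admissible. By \eqref{Eq:Cost}, its cost satisfies
$$q+\sum_{i\in I}e_i=\sum_{i\in I}(m_i-e_i)-1+g\leq n-\dim U+g\leq j(x).$$
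Finally, \eqref{Eq:Components} and \eqref{Eq:Count} give
$$w(x)\leq N+(N-T)+g\leq d+\#\{i:d_i<m_i\}+q,$$
and the right-hand side is the value of the tuple.
\end{proof}

\section{The proof of Theorem \ref{Thm:Singular}}\label{Sec:Singular}

\subsection{A reduction}
The map $F_a$ is the product of the corresponding maps for the simple ideals of $\g$. The codimension of $\Sigma_a^1$ is thus the minimum of the codimensions for these ideals, and we may assume that $\g$ is simple. If $a=0$, then $F_a$ is the adjoint quotient and $\Sigma_a^1$ is the discriminant hypersurface. If $\g=\sln_2$ and $a\neq0$, then Theorem \ref{Thm:Main} gives codimension one for semisimple $a$ and two for nilpotent $a$. By Proposition \ref{Prop:Nodal}, it remains to find a $1$-nodal point when $\ell\geq2$ and $a\neq0$.

\subsection{A point with one node}

\begin{lem}\label{Lem:Position}
Suppose that $\g$ is simple, $\ell\geq2$, and $a\neq0$. There exists $y\in D$ such that the projection of $a$ onto $\s_y$ is not nilpotent and $\s_y\cap\g_a=0$.
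\end{lem}

\begin{proof}
The set of $a$ for which such a $y$ exists is open and stable under $G\times\C^\times$. The closure of every $G$-orbit in $\PP(\g)$ contains the projectivized minimal nilpotent orbit. It therefore suffices to treat one element of that orbit. We take $a=h_\beta+e_\beta-e_{-\beta}$ for a long root $\beta$.

Choose a root $\alpha\neq\pm\beta$ that is not orthogonal to $\beta$, and let $y\in\ker(\alpha)\cap D$. The projection of $a$ onto $\s_y$ is a non-zero multiple of $h_\alpha$. Since the projection is $\s_y$-equivariant, $\s_y\cap\g_a\subseteq\C h_\alpha$. However, $[h_\alpha,a]=\beta(h_\alpha)(e_\beta+e_{-\beta})\neq0$.
\end{proof}

Let $Y\subseteq D$ be a non-empty irreducible open subset on which both conclusions of Lemma \ref{Lem:Position} hold. Then $0$ is a node of every $y\in Y$. Since $T_yY=\s_y^\perp$ and $\s_y\cap\g_a=0$, the restriction map $Y\to\g_a^*$ is a submersion. By \eqref{Eq:Degree}, we may shrink $Y$ so that $\deg P_y=u_a$ for all $y\in Y$.

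We finish with a version of the classical tangent space argument for secant lines. Suppose that an irreducible component $X$ of
$$\{(y,\lambda)\in Y\times\C^\times:y+\lambda a\in\gsing\}$$
dominates $Y$. Each line $y+\C a$ with $y\in Y$ contains only finitely many singular elements. The maps $(y,\lambda)\mapsto y$ and $(y,\lambda)\mapsto y':=y+\lambda a$ from $X$ to $\gsing$ therefore have finite fibres, and $\dim X=\dim\gsing$. At a general point of $X$, we then have $y'\in D$ and both maps are \'etale.

The differentials of the two maps differ by multiples of $a$, so
$$\s_y^\perp+\C a=\s_{y'}^\perp+\C a.$$
Hence the plane $\s_y\cap a^\perp$ lies in $\s_{y'}$. Its elements commute with $y$ and $y'$, and thus with $a$. This contradicts $\s_y\cap\g_a=0$. A general point of $Y$ is consequently $1$-nodal, which proves Theorem \ref{Thm:Singular}.

\end{document}
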